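# Solutions to the heterotic $\mathrm G_2$-system on Sasaki–Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed simply connected Sasaki–Einstein $7$-manifold carries exact solutions to the heterotic $\mathrm G_2$-system with gauge group $\mathrm{SU}(2)$. The pairing has the sign required by heterotic supergravity, and the string parameter is arbitrarily small. In particular, every homotopy $7$-sphere carries solutions. The main ingredient is a sequence of stable rank two bundles whose Hermitian Yang–Mills connections have uniformly distributed charge. We also reduce the system on certain $\mathrm{SO}(3)$-bundles over $4$-manifolds to an equation for the $Q$-curvature. It follows that, if indefinite pairings are allowed, every finitely presented group is the fundamental group of a compact solution.

## 1. Introduction

The heterotic $\mathrm G_2$-system describes supersymmetric compactifications of heterotic supergravity to three dimensions. The basic question about it is which compact manifolds carry solutions. Here we show that all simply connected Sasaki–Einstein $7$-manifolds do. We begin by fixing the equations.

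Let $\varphi$ be a $\mathrm G_2$-structure on $M^7$, with dual form $\psi=\star\varphi$. Let $A$ be a connection on a principal $G$-bundle, and fix a non-degenerate invariant pairing on $\mathfrak g$. As in [11, 13], the pair $(\varphi,A)$ solves the *heterotic $\mathrm G_2$-system* if
$$d\psi=4\tau_1\wedge\psi,\qquad F_A\wedge\psi=0,\qquad dT_\varphi=\langle F_A\wedge F_A\rangle_{\mathfrak g},\tag{1.1}$$
where $T_\varphi$ is the torsion of the characteristic connection. For a gauge field of heterotic supergravity, $G$ is compact and the pairing is $\frac{\alpha'}4\operatorname{tr}$, with $\alpha'>0$ small compared with the size of $M$.

The known compact solutions with torsion lie on a short list of geometries. There are solutions on nilmanifolds [17, 27], on torus bundles over K3 surfaces and orbifolds [9, 18], and on a few homogeneous spaces [12, 24]. Del Barco, Fowdar and Moreno [13] unified many of these through an $S^1$-ansatz and an $\mathrm{SO}(3)$-ansatz, and found new solutions on the homogeneous $3$-Sasakian manifolds $S^7$ and $N^{1,1}$. Very recently, Clarke, Garcia-Fernandez, Moreno and Tipler [8] obtained solutions near torsion-free $\mathrm G_2$-structures carrying a suitable acyclic instanton. On $\eta$-Einstein Sasakian manifolds, Lotay and Sá Earp [26] and Galdeano and Stecker [20] constructed approximate solutions.

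Our main result is the following.

**Theorem 1.1.** *Let $(M,g^T+\eta_S^2)$ be a closed simply connected Sasaki–Einstein $7$-manifold, with contact form $\eta_S$ and transverse metric $g^T$. Then $M$ carries a sequence of smooth solutions $(\varphi_n,A_n)$ of (1.1), where $A_n$ is an irreducible $\mathrm{SU}(2)$-connection and*
$$dT_{\varphi_n}=\tfrac{\alpha_n'}4\operatorname{tr}(F_{A_n}\wedge F_{A_n}),\qquad \alpha_n'>0,\qquad \alpha_n'\to0 .$$
*They have $\tau_0=\frac67$ and exact $\tau_1$, and their metrics converge uniformly to $24g^T+16\eta_S^2$. If the Sasakian structure is quasi-regular, then moreover $\alpha'_n|F_{A_n}|^2$ is uniformly bounded.*

In the quasi-regular case we also solve the version of the system with an instanton on $TM$, see Remark 5.1. The Sasaki–Einstein metrics of [5] and [6] give:

**Corollary 1.2.** *Solutions with gauge group $\mathrm{SU}(2)$ and $\alpha'>0$ exist on every homotopy $7$-sphere, and on closed simply connected $7$-manifolds with arbitrary second Betti number.*

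The limit of the $\varphi_n$ is the squashed structure familiar from [19, 20, 23]. It satisfies $dT=\frac19\chi^2$, where $\chi$ is a transverse Kähler form. This does not tend to zero with $\alpha'$, so one cannot perturb a fixed instanton as in [1, 8, 10]. We let the instanton charge tend to infinity instead.

The key result is Theorem 4.1. It gives stable rank two bundles $E_k$ whose Hermitian Yang–Mills connections satisfy $|F|\le Ck$ and $k^{-2}\operatorname{tr}(F\wedge F)\to2\chi^2$ weakly, uniformly over an open set of balanced metrics. Thanks to this uniformity, the Schauder fixed point theorem replaces any linearisation in the gauge field.

Our second result develops the $\mathrm{SO}(3)$-ansatz of [13].

**Theorem 1.3.** *Let $Y$ be a closed anti-self-dual $4$-manifold with non-zero Yamabe constant. Then the $\mathrm{SO}(3)$-bundle of frames of $\Lambda^+Y$ carries a solution of (1.1) with exact $\tau_1$ and $G=\mathrm{SU}(2)^n$, for some $n$ and some invariant pairing. If the Yamabe constant is negative, one can take $\tau_0=0$. Consequently, every finitely presented group is the fundamental group of a closed $7$-manifold carrying a solution with compact gauge group and $\tau_0=0$.*

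In Theorem 1.3 the pairing may be indefinite, as in [8, 11, 13], and we do not control $n$.

Section 2 collects background. Section 3 reduces (1.1) to equations on a complex orbifold, and Section 4 constructs the bundles $E_k$. Theorem 1.1 is proved in Section 5. Section 6, which is independent of Sections 3–5, proves Theorem 1.3.

## 2. Preliminaries

### 2.1. Background on $\mathrm G_2$-structures

We use the conventions of [13]. If $d\psi=4\tau_1\wedge\psi$, there is a unique connection preserving $\varphi$ with skew-symmetric torsion [19]. Its torsion is
$$T_\varphi=\tfrac76\tau_0\,\varphi+\star(4\tau_1\wedge\varphi-d\varphi),\qquad \tau_0=\tfrac17\star(d\varphi\wedge\varphi).\tag{2.1}$$
On a complex manifold we write $d^c=i(\bar\partial-\partial)$. We denote by $\Lambda_\sigma$ the contraction with a Hermitian form $\sigma$.

### 2.2. Background on Sasaki–Einstein manifolds

Our reference is [4]. Let $M$ be as in Theorem 1.1, with Reeb field $\xi_S$. Since $M$ is simply connected, its cone has a parallel holomorphic volume form $\Omega$.

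Let $\mathbb T$ be the closure of the Reeb flow, and let $\xi\in\mathrm{Lie}(\mathbb T)$ be close to $\xi_S$. Then $\eta_S/\eta_S(\xi)$ is the contact form of a Sasakian structure with Reeb field $\xi$ and the same CR structure. We have $\mathcal L_\xi\Omega=iq\Omega$ for a constant $q$ close to $4$. Put
$$\hat\eta=\frac{q\,\eta_S}{\eta_S(\xi)},\qquad\chi=3\,d\hat\eta,\qquad\Theta=(\xi\lrcorner\Omega)|_M .$$
Then $\chi$ is a transverse Kähler form and $\Theta$ is a nowhere vanishing horizontal $(3,0)$-form. Cartan's formula gives $d\Theta=iq\,\Omega|_M$. Hence
$$d\Theta=i\hat\eta\wedge\Theta,\qquad \tfrac16\chi^3=e^w\,\tfrac i8\Theta\wedge\bar\Theta,\tag{2.2}$$
where the second equation defines a basic function $w$. We scale $\Omega$ so that $w=0$ when $\xi=\xi_S$. Then $w\to0$ smoothly as $\xi\to\xi_S$.

We call $\xi$ *rational* if it generates a circle. Rational elements are dense, and in the quasi-regular case we take $\xi=\xi_S$. For rational $\xi$, the quotient $(X,\chi)$ is a compact Kähler orbifold, and we identify forms on $X$ with basic forms on $M$. By (2.2), $d\hat\eta$ is the Ricci form of the volume form $i\Theta\wedge\bar\Theta$. Thus the orbifold line bundle $L=K_X^{-3}$ has a Hermitian metric with $iF_L=\chi$.

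Let $\square$ be the $\bar\partial$-Laplacian of $\chi$ and $\mathsf G$ its Green operator. We fix $p=14$ and write $\|\cdot\|$ for the norm of $W^{1,p}(M)\subset C^{1/2}(M)$.

**Lemma 2.1.** *There is a constant $C$, independent of the rational element $\xi$ near $\xi_S$, such that $\|\mathsf Gd\beta\|\le C\|\beta\|_{L^p}$ for all basic $3$-forms $\beta$.*

*Proof.* For fixed $\xi$ this is elliptic theory. The foliation charts depend smoothly on $\xi$, so local estimates give
$$\|\mathsf Gd\beta\|\le C\big(\|\beta\|_{L^p}+\|\mathsf Gd\beta\|_{L^p}\big)$$
with a uniform constant.

Suppose that $\xi_j\to\xi_S$, $\|\mathsf Gd\beta_j\|=1$ and $\|\beta_j\|_{L^p}\to0$. A subsequence of $\mathsf Gd\beta_j$ then converges uniformly to a non-zero $\xi_S$-basic harmonic $4$-form. This form is orthogonal to all limits of $\xi_j$-basic harmonic $4$-forms.

By the Gysin sequence and basic Poincaré duality, the fourth basic Betti number equals $b_2(M)+1$ for every $\xi$. Hence orthonormal bases of $\xi_j$-basic harmonic $4$-forms subconverge to such a basis for $\xi_S$. This is a contradiction. ∎

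### 2.3. Background on Hermitian Yang–Mills metrics

A Hermitian form $\sigma$ on $X$ is *balanced* if $d(\sigma^2)=0$. The operator $\Delta=i\Lambda_\sigma\partial\bar\partial$ on functions is then in divergence form. Let $E$ be a holomorphic bundle with trivial determinant. All metrics on $E$ will have determinant one. A metric $h$ is *Hermitian Yang–Mills* (HYM) if $\Lambda_\sigma F_h=0$. We use two known results.

**(HK)** If $\sigma$ is smooth and balanced and $E$ is slope stable with respect to $[\sigma^2]$, then $E$ has an HYM metric. See [25, 32], and [2] for the foliated version, which covers our orbifolds.

**(UY)** Let $\pi'$ be a $W^{1,2}_{loc}$ field of orthogonal projections in a holomorphic Hermitian bundle, with $(1-\pi')\bar\partial\pi'=0$. Then, outside an analytic set of codimension at least two, $\pi'$ is the projection onto a saturated coherent subsheaf [32].

**Lemma 2.2.** *Let $h=h_0(H\,\cdot,\cdot)$ be HYM. Put $K=i\Lambda_\sigma F_{h_0}$ and $\Pi=H/\operatorname{tr}H$. With derivatives and norms defined by $h_0$ and $\sigma$,*
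$$\Delta\log\operatorname{tr}H=\operatorname{tr}(\Pi K)+|\Pi^{-1/2}\partial\Pi|^2.\tag{2.3}$$

*Proof.* From $F_h=F_{h_0}+\bar\partial(H^{-1}\partial H)$ we get
$$\Delta\operatorname{tr}H=\operatorname{tr}(HK)+|H^{-1/2}\partial H|^2.$$
Since $\operatorname{tr}\Pi=1$, we also have
$$(\operatorname{tr}H)^{-1}|H^{-1/2}\partial H|^2=|\Pi^{-1/2}\partial\Pi|^2+|\partial\log\operatorname{tr}H|^2.$$
Together these give (2.3). ∎

## 3. The $S^1$-ansatz

### 3.1. A general ansatz

Fix a rational $\xi$. Given a balanced form $\sigma$ and a function $f$ on $X$, set
$$\eta=\hat\eta-\tfrac12d^cf,\qquad\rho=d\eta=\tfrac13\chi-i\partial\bar\partial f,\qquad e^u=e^{w-f}\frac{\sigma^3}{\chi^3},$$
$$\omega=e^u\sigma,\qquad\Upsilon=\Upsilon_++i\Upsilon_-=e^{2u+f/2}\Theta .$$
By (2.2), we have $\frac i8\Upsilon\wedge\bar\Upsilon=\frac16\omega^3$ and $d\Upsilon=(2du+i\eta)\wedge\Upsilon$. We obtain a $\mathrm G_2$-structure
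$$\varphi=\eta\wedge\omega+\Upsilon_+,\qquad\psi=\tfrac12\omega^2-\eta\wedge\Upsilon_-,\tag{3.1}$$
with metric $\eta^2+g_\omega$. In contrast with [13, §4], the circle action rotates $\Upsilon$. This is the local form of the $\mathrm{AdS}_3$ backgrounds with four supersymmetries described in [3].

**Proposition 3.1.** *The structure (3.1) satisfies $d\psi=2du\wedge\psi$. If*
$$\Lambda_\sigma\rho=e^u,\tag{3.2}$$
*then $\tau_0=\frac67$ and $dT_\varphi=\rho^2-dd^c\omega$. The Chern connection of any HYM metric over $(X,\sigma)$ pulls back to a $\mathrm G_2$-instanton.*

*Proof.* We have $e^{-2u}\psi=\frac12\sigma^2-\eta\wedge\operatorname{Im}(e^{f/2}\Theta)$. This is closed because $\rho\wedge\Theta=0$. Next,
$$d\varphi=\rho\wedge\omega-\eta\wedge d\omega+2du\wedge\Upsilon_+-\eta\wedge\Upsilon_- ,$$
so $7\tau_0=2\Lambda_\omega\rho+4$. The form $d\omega-du\wedge\omega$ is primitive. Therefore
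$$\star_6(d\omega-2du\wedge\omega)=-d^c\omega .$$
We also have $\star_6(\rho\wedge\omega)=(\Lambda_\omega\rho)\omega-\rho$ and $\star_6\Upsilon_-=-\Upsilon_+$. Substituting in (2.1) gives
$$T_\varphi=\eta\wedge\rho-d^c\omega+\tfrac13(\Lambda_\omega\rho-1)(\Upsilon_+-2\eta\wedge\omega).$$
Equation (3.2) says that $\Lambda_\omega\rho=1$, which proves the second claim. Finally, a $(1,1)$-form $F$ with $F\wedge\sigma^2=0$ satisfies $F\wedge\psi=0$. ∎

### 3.2. Prescribing $dT_\varphi$

Let $\mathcal B$ be the Banach space of real exact $(2,2)$-forms on $X$ of class $W^{1,p}$. Let $\mathcal U\subset\mathcal B$ be a small closed ball about $0$. We choose its radius, independently of $\xi$, so that every $\Psi\in\mathcal U$ determines $(1,1)$-forms $\sigma,\chi'$ by the pointwise conditions
$$\chi^2+\Psi=\sigma^2=\chi\wedge\chi',\qquad\tfrac12\chi\le\sigma\le2\chi,\qquad \tfrac12\chi\le\chi'\le2\chi.\tag{3.3}$$
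Then $\sigma$ is balanced. We shall solve (3.2) for $f=f(\Psi)$ and study the map
$$\mathcal E(\Psi)=\mathsf G\big(\rho^2-dd^c\omega-\tfrac19\chi^2\big).$$

**Proposition 3.2.** *There are $C,\delta>0$ such that the following holds for all rational $\xi$ close enough to $\xi_S$. For each $y\in\mathcal B$ with $\|y\|\le\delta$, there are $\Psi(y)\in\mathcal U$ and $f\in C^{2,1/2}$, depending continuously on $y$, which solve (3.2) and $\mathcal E(\Psi)=y$. Moreover,*
$$\|\Psi\|+\|f\|_{C^{2,1/2}}\le C(\|y\|+\|w\|).$$

*Proof.* Regard $w$ temporarily as an independent basic function of class $W^{1,p}$. Equation (3.2) holds at $(\Psi,w,f)=0$.

We linearise there, with $w$ fixed and $\Lambda=\Lambda_\chi$. Write $\dot\Psi=2\chi\wedge\dot\sigma$ and $t=\Lambda\dot\sigma$. Then
$$\Lambda\dot\Psi=2(\dot\sigma+t\chi),\qquad\Lambda^2\dot\Psi=8t,\qquad\dot u=t-\dot f,\qquad\dot\omega=\tfrac12\Lambda\dot\Psi-\dot f\chi .\tag{3.4}$$
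The linearisation of (3.2) is $\square\dot f-\frac13t=t-\dot f$, that is,
$$(\square+1)\dot f=\tfrac16\Lambda^2\dot\Psi .$$
By the maximum principle and Schauder estimates, $\square+1:C^{2,1/2}\to C^{1/2}$ has an inverse bounded uniformly in $\xi$. So (3.2) has a solution $f(\Psi,w)$, depending smoothly on $(\Psi,w)$ in a ball of uniform radius.

We can write
$$\rho^2-dd^c\omega-\tfrac19\chi^2=-d\big(d^c\omega+\tfrac12d^cf\wedge(\rho+\tfrac13\chi)\big).$$
By Lemma 2.1, $\mathcal E$ is therefore a smooth function of $(\Psi,w)$ with values in $\mathcal B$. It vanishes at the origin, and its first two derivatives are bounded uniformly in $\xi$.

The Kähler identities give $\square\dot\Psi=-i\partial\bar\partial\Lambda\dot\Psi$. Hence the derivative in $\Psi$ at the origin is
$$D\mathcal E(\dot\Psi)=\dot\Psi+\tfrac43\mathsf G(\chi\wedge i\partial\bar\partial\dot f)=\dot\Psi-\tfrac89(\square+1)^{-1}P\dot\Psi,$$
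where $P\dot\Psi=-\frac14\mathsf G(\chi\wedge i\partial\bar\partial\Lambda^2\dot\Psi)$. For a function $g$ we have $\Lambda^2(\chi\wedge i\partial\bar\partial g)=-4\square g$. It follows that $P^2=P$. Since $P$ commutes with $\square$,
$$(D\mathcal E)^{-1}=1+\tfrac89\big(\square+\tfrac19\big)^{-1}P .$$
This operator is bounded uniformly in $\xi$, by Lemma 2.1 and the uniform estimates for $\square+\frac19$ on functions.

The implicit function theorem now solves $\mathcal E=y$ for $(y,w)$ in a ball of uniform radius, with the stated estimate. The function $w$ of (2.2) is as small as we like when $\xi$ is close to $\xi_S$. ∎

## 4. Instantons with uniformly distributed charge

In this section $\xi$ is fixed. Constants $C$ may depend on $X$, but not on $k$ or on $\Psi\in\mathcal U$. We use only that $X$ is a compact complex $3$-orbifold and that $\chi=iF_L$ is positive.

**Theorem 4.1.** *There is an integer $m\ge1$ such that, for all large $k\in m\mathbb N$, there is a stable rank two bundle $E_k\to X$ with trivial determinant and the following properties.*

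1. *For every $\Psi\in\mathcal U$, the bundle $E_k$ has a unique HYM metric $h\in C^{2,1/2}$ with respect to $\sigma$. It depends continuously on $\Psi$ in the $C^2$ topology.*
2. *Its curvature satisfies*
$$|F_h|\le Ck,\qquad\operatorname{tr}(F_h\wedge F_h)=2k^2\chi^2+d\beta,\qquad|\beta|\le Ck^{3/2}.$$

The bundle $E_k$ will be a pullback of the null-correlation bundle on $\mathbb{CP}^3$.

### 4.1. Maps to projective space

The next lemma is an instance of Donaldson's estimated transversality [15]; see [22] for that theory on orbifolds. We give a direct proof using the Lovász local lemma [16]. The local lemma concerns finitely many events of probability at most $\mathsf p$, each mutually independent of all but $D\geq1$ of the others. It says that if $4\mathsf pD\le1$, then with positive probability none of them occurs.

**Lemma 4.2.** *There is $m\ge1$ such that, for all large $k\in m\mathbb N$, there is $s\in H^0(X,L^k)^{\oplus4}$ with $C^{-1}\le|s|\le C$.*

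*Proof.* Distances and derivatives are measured in the metric $k\chi$.

*Peak sections.* Fix a finite atlas of small charts $\tilde U/\Gamma$, with relatively compact subcharts that still cover $X$. Let $m=(\max|\Gamma|)!$.

Let $x$ lie in a subchart, with lift $\tilde x$. Taylor expansion of a local potential gives a holomorphic frame $e$ of $L$ on $\tilde U$ with
$$C^{-1}|z-\tilde x|^2\le-\log|e|\le C|z-\tilde x|^2$$
in the fixed coordinates of the chart. For $\gamma\in\Gamma$, the numbers $z_\gamma=(\gamma^*e/e)(\tilde x)^{k/m}$ lie in the closed unit disc, and one of them equals $1$. By Newton's identities and compactness, $|\sum_\gamma z_\gamma^l|\ge C^{-1}$ for some $1\le l\le|\Gamma|$.

Multiply the invariant section
$$\Big(\sum_{\gamma\in\Gamma}\gamma^*e^{kl/m}\Big)^{m/l}$$
by a fixed invariant cut-off function equal to $1$ near the subchart. We obtain a smooth section $t_x$ of $L^k$ on $X$ with
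$$|t_x(x)|\ge C^{-1},\qquad|t_x|+|\nabla t_x|\le Ce^{-d(x,\cdot)^2/C},\qquad|\bar\partial t_x|\le Ce^{-k/C}.$$
In particular, $|t_x|\ge C^{-1}$ on $B(x,3r_0)$ for a uniform $r_0>0$.

*A random combination.* Let $\{x_i\}$ be a maximal $r_0$-separated set, and put $B_i=B(x_i,r_0)$. A ball of radius $R\ge1$ contains at most $CR^6$ of the $x_i$.

Choose $c_i$ independently and uniformly in the unit ball of $\mathbb C^4$, and put $t=\sum c_it_{x_i}$. Then $|t|\le C$. Let $t^{(i)}$ be the partial sum over those $j$ with $d(x_i,x_j)\le R$. On $B_i$ we have $|t-t^{(i)}|\le Ce^{-R^2/C}$.

Consider the event $\inf_{B_i}|t^{(i)}|\le\varepsilon$, where $\varepsilon=R^{-4}$. Fix all coefficients except $c_i$. Then $t^{(i)}/t_{x_i}=c_i-g_i$ for a uniformly Lipschitz map $g_i:B_i\to\mathbb C^4$. The event forces $c_i$ into the $C\varepsilon$-neighbourhood of the image of $g_i$. This neighbourhood has volume at most $C\varepsilon^{-6}\varepsilon^8$, so the event has probability at most $CR^{-8}$.

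Each event shares coefficients with at most $CR^6$ others. For a large fixed $R$, the local lemma therefore gives coefficients with $|t|\ge\varepsilon/2$ everywhere.

*Correction.* There are $O(k^3)$ points $x_i$, so $\bar\partial t$ is exponentially small in $k$. Hörmander's $L^2$ estimate and local elliptic estimates give a holomorphic $s$ with $\sup|s-t|\to0$ as $k\to\infty$. ∎

Let $\mu_k=[s]:X\to\mathbb{CP}^3$, and let $a=iF_{\mathcal O(1)}$ be the Fubini–Study form. Then
$$\mu_k^*a=k\chi+i\partial\bar\partial g_k,\qquad g_k=\log|s|^2.\tag{4.1}$$
By the Cauchy estimates, $g_k$ and all derivatives of $g_k$ and $\mu_k$ are uniformly bounded in the metric $k\chi$.

### 4.2. The null-correlation bundle

Give $\mathbb C^4$ its standard Hermitian and complex symplectic forms. The null-correlation bundle $\mathcal N\to\mathbb{CP}^3$ has fibre $\ell^\perp/\ell$ at $\ell$, where $\ell^\perp$ is the symplectic orthogonal. It has trivial determinant and $c_2=1$. We set $E_k=\mu_k^*\mathcal N$, and denote by $h_0$ the pullback of the induced metric.

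The projectivisation $Z$ of $\mathcal N$ consists of the flags $\ell\subset W$ with $W$ a Lagrangian plane. On $Z$, let $a,b,c$ be the curvature forms $iF$ of $\ell^*$, $\det W^*$ and $(W/\ell)^*$. Then $b=a+c$, the forms $a$ and $b$ are semi-positive, and $a+b$ is Kähler.

Since $c_2(\mathcal N)=1$, we have $[c]^2=-[a]^2$. By the $\partial\bar\partial$-lemma there are real $(j,j)$-forms $\Xi_j$ on $Z$ with
$$b^2=2a\wedge c+i\partial\bar\partial\Xi_1,\qquad a\wedge b^2=b^3+2a^3+i\partial\bar\partial\Xi_2.\tag{4.2}$$

A saturated rank one subsheaf $S$ of a pullback $\mu^*\mathcal N$ defines a meromorphic lift $\tilde\mu$ of $\mu$ to $Z$. Integrals of forms pulled back by $\tilde\mu$ are integrals over its graph, which is a closed analytic set. They are therefore locally finite, and Stokes' theorem applies. We often omit $\tilde\mu^*$ from the notation.

For $S\subset E_k$, equations (4.1) and (4.2) give
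$$-2\pi k^2\,c_1(S)\cdot[\chi]^2=\int_Xa^2\wedge c=\int_X\big(a^3+\tfrac12b^3\big)>0 .$$
Thus $E_k$ is stable with respect to $[\chi^2]=[\sigma^2]$. The next lemma is the corresponding statement for rescaled limits.

**Lemma 4.3.** *Let $\chi_0,\chi_0',\sigma_0$ be constant Kähler forms on $\mathbb C^3$ with $\sigma_0^2=\chi_0\wedge\chi_0'$. Let $\mu:\mathbb C^3\to\mathbb{CP}^3$ be holomorphic with bounded derivative, and suppose that $\mu^*a=\chi_0+i\partial\bar\partial g$ with $g$ bounded. Let $\tilde\mu$ be a meromorphic lift of $\mu$ to $Z$. Then there is no measure $v\le0$ such that $|v|(B_R)=O(R^8)$ as $R\to\infty$ and*
$$i\partial\bar\partial v\wedge\sigma_0^2\ge\tilde\mu^*c\wedge\sigma_0^2\tag{4.3}$$
*in the sense of distributions.*

*Proof.* Suppose that $v$ exists, and measure lengths with $\sigma_0$. Fix a smooth non-increasing function $\zeta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\zeta_R=\zeta(|z|/R)$. For a form $\Xi$ of top degree, write
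$$\langle\Xi\rangle=R^{-6}\int\zeta_R\,\Xi .$$
We shall integrate by parts repeatedly, using $\partial\bar\partial\zeta_R=O(R^{-2})$. Since $a\le C\chi_0$, the pullback of a smooth $(j,j)$-form on $Z$ is bounded pointwise by a multiple of the density of $(\chi_0+b)^j\wedge\chi_0^{3-j}$.

By (4.3) and the growth of $v$, the quantity $\langle b\wedge\sigma_0^2\rangle$ is bounded. So $b$ has mass $O(R^6)$ on $B_R$. The first identity in (4.2), together with $a=\chi_0+i\partial\bar\partial g$, now gives
$$\langle b^2\wedge\chi_0'\rangle=2\langle c\wedge\sigma_0^2\rangle+O(R^{-2}).$$
In particular, $b^2$ also has mass $O(R^6)$ on $B_R$. The second identity in (4.2) then gives
$$\langle a\wedge b^2\rangle\ge2\langle a^3\rangle-O(R^{-2})=2\langle\chi_0^3\rangle-O(R^{-2}).$$
Here $\langle\chi_0^3\rangle$ is a positive constant, and $a\le C\chi_0'$. Hence $\langle c\wedge\sigma_0^2\rangle\ge C^{-1}$ for large $R$.

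Let $\Delta_0$ be the Euclidean Laplacian of $\sigma_0$. By (4.3), we have shown that $\int\Delta_0\zeta_R\,dv\ge C^{-1}R^6$ for large $R$. Put $\kappa(r)=-\zeta'(r)/r\ge0$ and
$$V(R)=R^{-6}\int\kappa(|z|/R)\,dv\le0 .$$
Direct differentiation gives $V'(R)=R^{-5}\int\Delta_0\zeta_R\,dv\ge C^{-1}R$. This is incompatible with $V\le0$. ∎

### 4.3. Uniform estimates

*Proof of Theorem 4.1.* Suppose first that $\Psi$ is smooth. By (HK), there is an HYM metric $h=h_0(H\,\cdot,\cdot)$.

**Step 1: $\operatorname{tr}H\le C$ for large $k$.** We adapt the argument of Uhlenbeck and Yau [32] to the scale $k^{-1/2}$. If the claim fails, there are sequences $k\to\infty$ and $\Psi_k\in\mathcal U$ with $N_k=\max\operatorname{tr}H_k\to\infty$.

Lift a maximum point to an orbifold chart, and dilate the coordinates about it by $k^{1/2}$. The forms in (3.3) are equicontinuous. After passing to a subsequence, $k\chi$, $k\chi'_k$ and $k\sigma_k$ therefore converge locally uniformly on $\mathbb C^3$ to constant forms $\chi_0,\chi_0',\sigma_0$. Also $\mu_k\to\mu$ and $g_k\to g$ smoothly on compact sets. These limits satisfy the hypotheses of Lemma 4.3, and $(E_k,h_0)$ converges smoothly to $\mu^*\mathcal N$. We work in the rescaled metrics, where $K$ is bounded.

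The function $v_k=\log(\operatorname{tr}H_k/N_k)$ is non-positive and vanishes at the origin. By (2.3), it satisfies $\Delta v_k\ge-C$. The weak Harnack inequality [21, Theorem 8.18] gives
$$\int_{B_R}|v_k|\le CR^8$$
for every $R$ and all large $k$. A subsequence of $v_k$ thus converges weakly to a measure $v\le0$ with the same bound. It also follows that $\det\Pi_k=N_k^{-2}e^{-2v_k}$ tends to zero locally in measure.

Integrate (2.3) against a cut-off function. Since $\sigma_k^2$ is closed, no derivatives of $\sigma_k$ appear on integrating by parts. We find that $\Pi_k^{-1/2}\partial\Pi_k$ is bounded in $L^2_{loc}$. As $\Pi_k$ is self-adjoint and $0<\Pi_k\le1$, it is bounded in $W^{1,2}_{loc}$. A subsequence converges weakly in $W^{1,2}_{loc}$, and almost everywhere, to some $\pi$. The limit has trace one and determinant zero, so it is an orthogonal projection of rank one.

Now write
$$(1-\Pi_k)\partial\Pi_k=\big((1-\Pi_k)\Pi_k^{1/2}\big)\big(\Pi_k^{-1/2}\partial\Pi_k\big).$$
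The first factor tends to zero in $L^2_{loc}$, so $(1-\pi)\partial\pi=0$. Taking adjoints shows that $\pi'=1-\pi$ satisfies $(1-\pi')\bar\partial\pi'=0$. By (UY), $\pi'$ defines a rank one subsheaf of $\mu^*\mathcal N$, and hence a meromorphic lift $\tilde\mu$.

The curvature formula for the quotient line bundle reads
$$\Lambda_{\sigma_0}\tilde\mu^*c=\operatorname{tr}(\pi K)+|\partial\pi|^2$$
almost everywhere, where $K$ now refers to $\mu^*\mathcal N$ and $\sigma_0$. We pass to the limit in (2.3), using $|\Pi_k^{-1/2}\partial\Pi_k|\ge|\partial\Pi_k|$ and weak lower semicontinuity. The result is (4.3), which contradicts Lemma 4.3.

**Step 2: derivative estimates.** We use the metric $k\chi$. On each ball of a small uniform radius, pull back a unimodular holomorphic frame of $\mathcal N$, chosen from a fixed finite collection. In this frame, $h_0$ has uniformly bounded derivatives. By Step 1, the matrix $h$ satisfies
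$$C^{-1}\le h\le C,\qquad\det h=1,\qquad\sigma^{j\bar l}\partial_j\partial_{\bar l}h=\sigma^{j\bar l}\,\partial_{\bar l}h\,h^{-1}\partial_jh .\tag{4.4}$$

We claim that $|\nabla H|\le C$. If not, dilate again at a maximum point of $|\nabla H|$, so that the maximum becomes $1$. The right side of the equation in (4.4) is then bounded. By interior $W^{2,q}$ estimates, a subsequence converges in $C^1_{loc}$ to a non-constant solution $h$ of (4.4) on $\mathbb C^3$, with $\sigma$ constant.

For this limit, $\Delta h$ is positive semi-definite. The means of $h$ over $B_R(z)$ therefore increase to a matrix $h_\infty\ge h(z)$. Since $h$ is bounded, $h_\infty$ is independent of $z$. The means of the non-negative matrix $h_\infty-h$ tend to zero, so $\det h_\infty=1$. But $h\le h_\infty$ and $\det h=\det h_\infty$ force $h=h_\infty$. This contradiction proves the claim.

Interior $W^{2,q}$ and Schauder estimates for (4.4) now bound $H$ uniformly in $C^{2,1/2}$, with respect to $k\chi$.

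**Step 3: the Chern–Weil form.** Return to the metric $\chi$. By Step 2, we have $|F_h|+|F_{h_0}|\le Ck$. The two Chern connections differ by $H^{-1}\partial H=O(k^{1/2})$, whose derivative is $O(k)$. By the Chern–Simons formula, $\operatorname{tr}F_h^2-\operatorname{tr}F_{h_0}^2$ has a primitive of size $O(k^{3/2})$.

On $\mathbb{CP}^3$ we have $\operatorname{tr}F_{\mathcal N}^2=2a^2+d\beta_0$ for a fixed $3$-form $\beta_0$, and $\mu_k^*\beta_0=O(k^{3/2})$. Finally, (4.1) gives
$$\mu_k^*a^2-k^2\chi^2=\tfrac12d\big(d^cg_k\wedge(\mu_k^*a+k\chi)\big),$$
and this primitive is again $O(k^{3/2})$. This proves (2) for smooth $\Psi$.

**Step 4: general $\Psi$.** Smooth forms are dense in $\mathcal U$. For fixed $k$, the bounds of Step 2 let us pass to a limit in $C^2$. This gives an HYM metric in $C^{2,1/2}$ satisfying (2).

Given two HYM metrics, apply (2.3) with one of them as the reference metric. Then $K=0$, so $\operatorname{tr}H$ is constant and $\Pi$ is parallel. Thus $H$ is holomorphic, and $H=1$ by stability. Uniqueness and compactness together imply continuity in $\Psi$. ∎

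## 5. Solutions on Sasaki–Einstein manifolds

*Proof of Theorem 1.1.* Fix a rational $\xi$ as in Proposition 3.2. Let $k\in m\mathbb N$ be large, and put $\alpha'=\frac2{9k^2}$.

**Existence.** For $y\in\mathcal B$ with $\|y\|\le\delta$, let $h(y)$ be the HYM metric on $E_k$ determined by $\Psi(y)$. Define
$$\mathcal T(y)=\mathsf G\Big(\tfrac{\alpha'}4\operatorname{tr}(F_{h(y)}\wedge F_{h(y)})-\tfrac19\chi^2\Big).$$
By Theorem 4.1 and Lemma 2.1, $\mathcal T$ is continuous with values in $\mathcal B$, and
$$\|\mathcal T(y)\|\le Ck^{-1/2}.$$
Its image is bounded in $W^{2,p}$, hence relatively compact in $\mathcal B$. For large $k$, the Schauder fixed point theorem gives $y$ with $\mathcal T(y)=y=\mathcal E(\Psi(y))$. Applying $\square$, we obtain
$$\rho^2-dd^c\omega=\tfrac{\alpha'}4\operatorname{tr}(F_h\wedge F_h)\tag{5.1}$$
in the sense of distributions.

**Regularity.** So far $\Sigma=\sigma^2$ lies in $W^{1,14}$, and $f,h\in C^{2,1/2}$. As in (3.4), the derivative of $\omega$ with respect to $\Sigma$, at fixed $f$, is $\frac12e^u\Lambda_\sigma$; compare [29].

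For a constant Hermitian form $\sigma_0$ and a closed $(2,2)$-form $\Sigma$, the Kähler identities give
$$i\partial\bar\partial\Lambda_{\sigma_0}\Sigma=\sigma_0^{j\bar l}\partial_j\partial_{\bar l}\Sigma .$$
This identity is linear in the coefficients $\sigma_0^{j\bar l}$. It therefore also computes the terms of (5.1) that contain second derivatives of $\Sigma$. Thus (5.1) has the local form
$$\sigma^{j\bar l}\partial_j\partial_{\bar l}\Sigma=\mathcal Q .$$
Here $\mathcal Q$ is a polynomial of degree at most two in $\nabla\Sigma$. Its coefficients are smooth functions of position, of $\Sigma$, and of the $2$-jets of $f$ and $h$.

Written in divergence form, this is a diagonal elliptic system with Hölder coefficients and right side in $L^7$. Since $7>6$, we get $\Sigma\in C^{1,1/7}$, and then $\Sigma\in C^{2,1/7}$. Applying Schauder estimates in turn to (3.2), (4.4) and (5.1) shows that $f$, $h$ and $\sigma$ are smooth.

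**Conclusion.** By Proposition 3.1, the structure (3.1) and the pullback $A$ of the Chern connection of $h$ solve (1.1), with $\tau_0=\frac67$ and $\tau_1=\frac12du$. The connection is irreducible because $E_k$ is stable and the orbits are connected.

Proposition 3.2 bounds $\Psi$ and $f$ by a uniform multiple of $\|y\|+\|w\|$. In the quasi-regular case $w=0$, and we let $k\to\infty$. Theorem 4.1 then gives $\alpha'|F_A|^2\le C$. In the irregular case we take rational $\xi_n\to\xi_S$, and choose $k_n\ge n$ so large that $\|y\|\le1/n$. In both cases the metrics converge uniformly to $\hat\eta^2+g_\chi$ evaluated at $\xi_S$, which is $16\eta_S^2+24g^T$. ∎

**Remark 5.1.** In [20, 26] the Bianchi identity is written as
$$dT_\varphi=\tfrac{\alpha'}4\big(\operatorname{tr}F_V^2-\operatorname{tr}R_\theta^2\big),$$
with instantons on a bundle $V$ and on $TM$. In the quasi-regular case our solutions give exact solutions of this version too.

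Indeed, $TX$ is polystable because $\chi$ is Kähler–Einstein. By [2], it has a Hermitian–Einstein metric with respect to $\sigma$. Rescale this metric by a function so that its determinant has curvature form $\rho$. Pull back the Chern connection to $M$ and add $\frac i3\eta$. The resulting curvature is the trace-free part of the original one, and so is primitive of type $(1,1)$.

This defines a $\mathrm G_2$-instanton $\theta$ on $TM\cong\mathbb R\oplus TX$. Now take $V=E_k\oplus TM$ with the connection $A\oplus\theta$, as in the standard embedding. Its structure group reduces to $\mathrm{SU}(2)\times\mathrm{SU}(3)$.

## 6. The $\mathrm{SO}(3)$-ansatz

### 6.1. Reduction to $Q$-curvature

Let $(Y,g)$ be a closed oriented $4$-manifold with $W^+=0$, scalar curvature $s$ and volume form $\nu$. Let $M$ be the bundle of oriented frames $(\omega_1,\omega_2,\omega_3)$ of $\Lambda^+Y$, normalised by $\omega_i\wedge\omega_j=2\delta_{ij}\nu$. Below, $(ijk)$ is a cyclic permutation of $(123)$.

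The Levi-Civita connection gives $1$-forms $e^i$ on $M$ with
$$de^i=2e^{jk}+F_i,\qquad d\omega_i=2(e^j\wedge\omega_k-e^k\wedge\omega_j).$$
The decomposition of the curvature operator gives
$$F_i=\tfrac s{24}\omega_i+F_i^-,\qquad\sum F_i\wedge F_i=\big(\tfrac1{96}s^2-\tfrac18|\mathrm{Ric}_0|^2\big)\nu,$$
where the $F_i^-$ are anti-self-dual. With $\Delta_g=\operatorname{div}\operatorname{grad}$, Branson's $Q$-curvature is
$$Q_g=\tfrac16\big(-\Delta_gs+\tfrac14s^2-3|\mathrm{Ric}_0|^2\big).$$

Suppose that $s$ has no zeros. Choose a constant $x$ of the same sign as $s$, put $\lambda=s/(48x)$, and define
$$\varphi=e^{123}-\lambda\sum e^i\wedge\omega_i,\qquad\psi=\lambda^2\nu-\lambda\sum e^{jk}\wedge\omega_i .$$
Following [13], let $A=\sum e^iY_i$, where $[Y_j,Y_k]=(4x-2)Y_i$. For $x\neq\frac12$ this Lie algebra is $\mathfrak{su}(2)$, and the $Y_i$ are orthonormal for an invariant pairing. The curvature of $A$ has components $\mathcal F_i=F_i+4xe^{jk}$.

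**Proposition 6.1.** *We have $d\psi=d\log\lambda\wedge\psi$ and $\tau_0=-\frac{12}7(1+2x)$. The connection $A$ is a $\mathrm G_2$-instanton, and so is the pullback of any anti-self-dual connection on $Y$. Moreover,*
$$dT_\varphi=\Big(1-\frac1{2x}\Big)\sum\mathcal F_i\wedge\mathcal F_i+\frac1{8x}Q_g\,\nu.\tag{6.1}$$

*Proof.* The form $\sum e^{jk}\wedge\omega_i$ is closed, since $F_j\wedge\omega_i=0$ for $i\ne j$. This gives $d\psi$. The instanton conditions follow from the formula for $\psi$ and from $F_i=2x\lambda\omega_i+F_i^-$. Next,
$$d\varphi=2(1+x)\lambda\sum e^{jk}\wedge\omega_i-12x\lambda^2\nu+\sum e^{jk}\wedge F_i^--d\lambda\wedge\sum e^i\wedge\omega_i .$$
Substituting in (2.1) gives the value of $\tau_0$, and
$$T_\varphi=(8x-2)e^{123}+\sum e^i\wedge F_i-*_gd\lambda .$$
Hence
$$dT_\varphi=(8x-4)\sum e^{jk}\wedge F_i+\sum F_i\wedge F_i-(\Delta_g\lambda)\nu.$$
Since $\sum\mathcal F_i^2=\sum F_i^2+8x\sum e^{jk}\wedge F_i$, this is (6.1). ∎

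**Remark 6.2.** Over a positive Einstein base, the values $x=1$ and $x=\frac15$ give the structures $\widehat\varphi_{ts}$ and $\varphi_{np}$ of [13], up to constant factors. The value $x=\frac12$ corresponds to the backgrounds with six supersymmetries studied in [28].

### 6.2. Instanton densities

For an anti-self-dual $\mathrm{SU}(2)$-connection $B$ on $Y$, we normalise the norm by $\operatorname{tr}(F_B\wedge F_B)=|F_B|^2\nu$.

We use Taubes' gluing theorem [30], see also [14], in the following form. Let $\mathcal H^+$ be the space of self-dual harmonic forms, and let $p_1,\dots,p_n\in Y$ be distinct. Given numbers $\ell_i>0$ and oriented isometries $\varrho_i:\Lambda^+_{p_i}\to\mathfrak{su}(2)$, the leading term of the gluing obstruction is
$$q(\ell,\varrho)=\sum\ell_i\,\varrho_i\circ\mathrm{ev}_{p_i}\in\operatorname{Hom}(\mathcal H^+,\mathfrak{su}(2)).$$

**(T)** Suppose that $q$ has a zero at which it is a submersion. Then, for some $\varepsilon\in(0,1]$ and all small $t>0$, there are anti-self-dual $\mathrm{SU}(2)$-connections $B_t$ and scales $t_i\in[C^{-1}t,Ct]$ with
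$$\Big\|\,|F_{B_t}|-\sum_i\frac{\sqrt{48}\,t_i^2}{(t_i^2+d(\cdot,p_i)^2)^2}\Big\|_{L^2}\le Ct^\varepsilon .$$

**Lemma 6.3.** *The functions $|F_B|^2$ span a dense subspace of $L^4(Y)$.*

*Proof.* Let $f\in L^{4/3}$ annihilate all of them. We show that $f=0$.

Suppose that (T) applies to points $p_i$ which are Lebesgue points of $f$. Put $r=t+\min_id(\cdot,p_i)$. Apply the small energy estimate for instantons on balls whose radius is a small fixed multiple of $r$. It gives $|F_{B_t}|\le C(t^2r^{-4}+t^\varepsilon r^{-2})$, and so
$$|F_{B_t}|^2\le Ct^{2\varepsilon}r^{-4-2\varepsilon}.$$
Near each $p_i$, the right side is a rescaling of an integrable, radially decreasing kernel. The Lebesgue point property therefore gives $\int f|F_{B_t}|^2\nu\to8\pi^2\sum f(p_i)$. Thus $\sum f(p_i)=0$.

It remains to find suitable configurations. Choose finitely many points at which the joint evaluation of $\mathcal H^+$ is injective, and repeat each of them four times. For each group of four, take $\ell_i=1$, and let the $\varrho_i$ be the four diagonal elements of $\mathrm{SO}(3)$ in some frames. These four matrices sum to zero. Their variations under scaling and rotation span all $3\times3$ matrices. Hence $q$ vanishes and is a submersion at this configuration.

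Such a zero persists when we move the points slightly, so that they become distinct Lebesgue points. It also persists when we add any further Lebesgue point $p_0$, with small $\ell_0$. Comparing the two sums gives $f(p_0)=0$. ∎

*Proof of Theorem 1.3.* Choose $g$ in the conformal class so that $s$ has no zeros. For $\tilde g=e^{2\phi}g$ we have
$$Q_{\tilde g}\,\tilde\nu=(Q_g+P_g\phi)\,\nu,$$
where the Paneitz operator $P_g$ is self-adjoint and elliptic of order four [7].

By Lemma 6.3, there is a finite sum $\vartheta=\sum c_j|F_{B_j}|^2$, with all $c_j\neq0$, arbitrarily close to $Q_g$ in $L^4$. Since $\ker P_g$ is finite-dimensional, we can also arrange that $\vartheta-Q_g$ is orthogonal to $\ker P_g$. Then $P_g\phi=\vartheta-Q_g$ has a smooth solution which is small in $W^{4,4}\subset C^2$. So the scalar curvature of $\tilde g$ still has no zeros.

The $B_j$ remain anti-self-dual for $\tilde g$, and
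$$Q_{\tilde g}\,\tilde\nu=\sum c_j\operatorname{tr}(F_{B_j}\wedge F_{B_j}).$$
Apply Proposition 6.1 to $\tilde g$, with any $x\ne\frac12$ of the appropriate sign. The product of $A$ and the $B_j$ solves (1.1), for the pairing read off from (6.1). If the Yamabe constant is negative, the choice $x=-\frac12$ gives $\tau_0=0$.

Finally, let $\Gamma$ be a finitely presented group. Choose a closed oriented $4$-manifold $Y_0$ with $\pi_1(Y_0)=\Gamma$ and $b^+(Y_0)\ge4$. By Taubes [31], $Y=Y_0\#N\overline{\mathbb{CP}}{}^2$ has a metric with $W^+=0$ for large $N$.

The Yamabe constant of this metric is negative. Otherwise some conformal metric would have $s\ge0$. The Weitzenböck formula would then make all self-dual harmonic forms parallel, forcing $b^+\le3$.

The class $w_2(\Lambda^+)=w_2(Y)$ is non-zero on an exceptional sphere. Hence the boundary map $\pi_2(Y)\to\pi_1(\mathrm{SO}(3))$ is onto, and $\pi_1(M)\cong\pi_1(Y)=\Gamma$. ∎
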